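\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ints}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Elem}{E}
\DeclareMathOperator{\LU}{LU}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection\Alph{subsection}}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{assump}[equation]{Assumption}
\newtheorem{rem}[equation]{Remark}

\title[Bounded generation of $\SL(n,A)$]
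{Bounded generation of $\SL(n,A)$\\ by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of D.~Carter, G.~Keller, and E.~Paige. Let
$A$ be an order in a number field of degree~$k$, or a localization of such an
order, and put $M=\lcm(1,2,\dots,8k)$. Suppose that $n\ge3$, or that $n=2$ and
$A$ has infinitely many units. Then the elementary matrices generate a normal
subgroup of index at most~$M$ in $\SL(n,A)$, and each element of this subgroup
is a product of $O(n^2M)$ of them. The only substantial result that we quote is
Dirichlet's theorem on primes in arithmetic progressions.

We deduce that the conjugates of any nonscalar matrix boundedly generate a
subgroup of finite index. The corresponding statements for finite-index
subgroups of $\SL(n,A)$ also follow, including the case $n=2$.
\end{abstract}

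\maketitle
\tableofcontents

\section{Introduction}

Carter, Keller, and Paige \cite{CKP} proved that special linear groups over
number rings are, up to finite index, boundedly generated by elementary
matrices. Their proof was published by Morris \cite{Mo}. It uses the
Compactness Theorem and, for $2\times2$ matrices, nonstandard analysis and a
form of the three-primes theorem. The purpose of this paper is to give a direct
proof that needs none of these.

\begin{defn}
For a subset $\X$ of a group, let $\gen{\X}_r$ be the set of products of at
most~$r$ elements of $\X\cup\X^{-1}$. We say that $\X$ \emph{boundedly
generates} the subgroup $\gen{\X}$ if $\gen{\X}=\gen{\X}_r$ for some~$r$.
\end{defn}

Here is the main theorem. It is \cite[Thm.~1.2]{Mo}, in the version that allows
localizations, with the dependence of the bounds on $n$ and~$k$ made explicit.

\begin{thm}[Carter--Keller--Paige]\label{main}
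Let
\begin{itemize}
\item $B$ be an order in a number field $K$ of degree~$k$,
\item $A=BS^{-1}$, where $S\subseteq B\smallsetminus\{0\}$ is multiplicatively
closed and contains~$1$,
\item $\Elem(n,A)$ be the subgroup of\/ $\SL(n,A)$ that the elementary matrices
generate, and
\item $M=\lcm(1,2,\dots,8k)$.
\end{itemize}
Assume that $n\ge3$, or that $n=2$ and $A$ has infinitely many units. Then:
\begin{enumerate}
\item each element of\/ $\Elem(n,A)$ is a product of at most $C_0n^2M$
elementary matrices, where $C_0$ is an absolute constant, and
\item $\Elem(n,A)$ is normal in $\SL(n,A)$, and has index at most~$M$.
\end{enumerate}
When $n=2$, the bound in \textup{(1)} can be taken to be $17M$.
\end{thm}

The other main result of \cite{CKP} is a consequence.

\begin{thm}\label{normal}
Let
\begin{itemize}
\item $A$ and $n$ be as in Theorem~\ref{main}, and
\item $\Gamma$ be a subgroup of finite index in $\SL(n,A)$.
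\end{itemize}
Then each of the following sets boundedly generates a subgroup of finite index
in $\SL(n,A)$:
\begin{enumerate}
\item the set of elementary matrices that belong to~$\Gamma$;
\item any subset $\X$ of\/ $\SL(n,A)$ that is invariant under conjugation
by~$\Gamma$ and contains a nonscalar matrix.
\end{enumerate}
\end{thm}

\begin{rem}\
\begin{enumerate}
\item Theorem~\ref{normal} contains \cite[Thm.~6.1]{Mo} and the final corollary
of that paper. For $n=2$, part~(2) is proved there when $\Gamma=\Elem(2,A)$.
Our bounds in Theorem~\ref{normal} depend on all of the data. We do not reprove
the supplementary estimates of \cite{Mo} that are uniform in the level of a
congruence subgroup.
\item Every subring of a number field has the form $BS^{-1}$
(Remark~\ref{subrings}). So both theorems hold for arbitrary subrings, an
extension that is asked for in the introduction of \cite{Mo}.
\end{enumerate}
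\end{rem}

The proof of Theorem~\ref{main} has three steps.
\begin{enumerate}
\item \emph{An $M$th power can be removed from a row.} A matrix with first row
$(a,bx^M)$ is a bounded number of elementary operations away from one with
first row $(a,b)$. For $n\ge3$, this comes from the Cayley--Hamilton theorem
(\S\ref{SL3}). For $n=2$, eight column operations suffice (\S\ref{SL2}).
\item \emph{Among any $M+1$ matrices, two are a bounded distance apart.}
Dirichlet's theorem lets us give all of the matrices the same prime~$a$ as
their first entry, and there are at most $M$ classes of units modulo~$a$, up to
$M$th powers (\S\ref{criterion}).
\item Step~(2) bounds the index. Applied to the initial segments of a shortest
word, it also bounds the length of that word.
\end{enumerate}

\begin{rem}\label{history}
Cooke and Weinberger \cite{CW} proved bounded generation under a generalized
Riemann hypothesis, and Carter and Keller \cite{CK} proved it unconditionally
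for rings of integers when $n\ge3$. Nica \cite{Ni} simplified the matrix
calculations of Carter and Keller over principal ideal domains. For $n=2$,
Morgan, Rapinchuk, and Sury \cite{MRS}, following work of Vsemirnov \cite{Vs},
showed that nine elementary matrices suffice over any ring of $S$-integers with
infinitely many units. (See \cite{JZ} and the survey in \cite{KPV} for
refinements.) Their bound is far better than ours. Their proof uses Artin
reciprocity, Chebotarev's theorem, and a study of the abelian subfields of
radical extensions, and it concerns integrally closed rings. Rapinchuk
\cite[Appendix]{OOR} used it to study bounded generation of $\SL_2$, as an
abstract group, over finitely generated rings of algebraic numbers. We know of
no earlier proof of Theorem~\ref{main} for all orders other than that of
\cite{CKP,Mo}.

Several of our ingredients are borrowed.
\begin{itemize}
\item The use of two primes in Lemma~\ref{primes} is from
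\cite[Lem.~3.8]{Mo}, and the use of a common prime in \S\ref{criterion} is from
the proof of \cite[Thm.~3.11]{Mo}.
\item Section~\ref{SL3} is a condensed form of calculations with Mennicke
symbols in \cite{BMS,CK,Mo}.
\item The idea of working modulo high powers of split primes, where a unit of
infinite order generates a subgroup of bounded index, is from \cite{MRS}.
\item Section~\ref{normalsect} uses standard commutator calculations, as in
\cite{Se,Ti}.
\end{itemize}
The main new point is Proposition~\ref{power2}, which removes an $M$th power
from an arbitrary row. Because the row is arbitrary, we can count classes
modulo $M$th powers, and never have to extract an $M$th root. The same
proposition gives Corollary~\ref{conj2} in a few lines; this takes the place of
the part of \cite{Mo} that depends on the three-primes theorem.
\end{rem}

\section{Preliminaries}

\subsection{Notation}

\begin{notation}
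Throughout, $K$, $k$, $B$, $S$, $A$, and $M$ are as in Theorem~\ref{main}.
\begin{enumerate}
\item $\ints$ is the ring of integers of~$K$, and $\Nm$ is the norm from $K$
to~$\mathbb{Q}$.
\item We say that $a$ is \emph{prime to}~$b$, or that the row $(a,b)$ is
\emph{unimodular}, if $aA+bA=A$. Congruences are in~$A$ unless otherwise
indicated.
\item For nonzero $q\in A$, the group of units of $A/qA$ is denoted by $U(q)$.
It is trivial if $q$ is a unit.
\item $E_{ij}(y)$ is the elementary matrix with $(i,j)$ entry~$y$, and
\[ \LU(n,q)=\{\,E_{ij}(y)\mid i\ne j,\ y\in qA\,\}. \]
Commutators are $[g,h]=ghg^{-1}h^{-1}$. Smaller special linear groups are
embedded in the upper left corner of larger ones.
\item For $g\in\Elem(n,A)$, let $\|g\|$ be the least number of elementary
matrices with product~$g$. For $g,h\in\SL(n,A)$, write $g\sim_C h$ if
\[ g=ehe' \text{ for some $e,e'\in\Elem(n,A)$ with $\|e\|+\|e'\|\le C$.} \]
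This relation is symmetric, and the subscripts add under composition.
\item For each unimodular row $(a,b)$, fix a matrix $\sigma(a,b)\in\SL(2,A)$
with this first row. Any other such matrix is $E_{21}(y)\,\sigma(a,b)$ for some
$y\in A$.
\item A \emph{move} with \emph{parameter}~$y$ multiplies a row $(a,b)$ on the
right by $E_{12}(y)$ or $E_{21}(y)$. Thus, it adds $y$ times one entry to the
other.
\end{enumerate}
\end{notation}

If the first rows of $T,T'\in\SL(2,A)$ are joined by $j$ moves, then
$T\sim_{j+1}T'$. A row with a unit entry is joined to $(1,0)$ by three moves.
We will also use the matrix
\[ J=\mat{0}{1}{-1}{0}=E_{12}(1)\,E_{21}(-1)\,E_{12}(1). \]

\subsection{Finite quotients}

\begin{lem}\label{finite}
Let $q$ be a nonzero element of~$A$.
\begin{enumerate}
\item $qA$ contains a positive integer, $A/qA$ is finite, and $B$ maps onto
$A/qA$.
\item A surjection of finite commutative rings is surjective on units.
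\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $q=b/s$ with $b\in B$ and $s\in S$. The integer $\#(B/bB)$ lies
in~$qA$, so the image of $B$ in $A/qA$ is a finite subring. Each element of $S$
maps to a unit of $A/qA$ that lies in this subring, and so has finite order.
Hence the subring contains its inverse, and is therefore all of $A/qA$.

(2) This is clear for local rings, and a finite commutative ring is a product
of local rings.
\end{proof}

The next lemma is the usual stable range argument.

\begin{lem}\label{reduce}
Each $g\in\SL(n,A)$ can be written as $Te$, with $T\in\SL(2,A)$,
$e\in\Elem(n,A)$, and $\|e\|\le2n^2$.
\end{lem}

\begin{proof}
Suppose $n\ge3$, and let $(a_1,\dots,a_n)$ be the last row of~$g$. One column
operation makes $a_1\ne0$. By Lemma~\ref{finite}, adding suitable multiples of
$a_3,\dots,a_n$ to~$a_2$ makes $a_2$ prime to~$a_1$. Two more operations make
$a_n=1$, and $n-1$ more clear the rest of the last row. The upper left block is
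now invertible, so $n-1$ further column operations clear the rest of the last
column. We have reached $\SL(n-1,A)$ in fewer than $3n$ operations. Now use
induction.
\end{proof}

\begin{rem}\label{subrings}
This remark is not used in the proofs. Let $R$ be any subring with fraction
field~$K$. Then $R$ is a localization of the order $R\cap\ints$. To see this,
let $f$ be the index of this order in~$\ints$, and put $R'=\ints R$, so
$fR'\subseteq R$. Given $\alpha\in R$, let $s$ generate a principal positive
power of the ideal $(\ints+\alpha\ints)^{-1}$. Then $s,s\alpha\in\ints$ and
$s^{-1}\in R'$. The ring $R'/fR'$ is finite, because the additive group of $R'$
is torsion-free of finite rank. So, after replacing $s$ by a power, we have
$s^{\pm1}\in1+fR'\subseteq R$. Then $s$ is a unit of~$R$, and both $s$ and
$s\alpha$ lie in $R\cap\ints$.
\end{rem}

\subsection{Primes in arithmetic progressions}

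We use the following form of Dirichlet's theorem. It holds because each narrow
ray class contains a positive density of prime ideals, while those of degree
greater than one have density zero.

\begin{thm}[{\cite[Ch.~VII, \S13]{Ne}, \cite[Thm.~3.3]{MRS}}]\label{dirichlet}
If $m$ is a positive integer and $\alpha\in\ints$ satisfies
$\alpha\ints+m\ints=\ints$, then infinitely many rational primes have the form
$\Nm(\pi)$ with $\pi\in\alpha+m\ints$.
\end{thm}

\begin{defn}\label{split}
An element $\pi\in B$ is a \emph{split prime} if its norm is an odd rational
prime~$p$ that does not divide the discriminant of~$B$.
\end{defn}

For such a~$\pi$, the ideal $\pi\ints$ is an unramified prime of degree one,
and $p\nmid[\ints:B]$. So the $\pi$-adic completion of $B$ is~$\Z_p$. If $S$
meets $\pi B$, then $\pi$ is a unit of~$A$. Otherwise,
\begin{equation}\label{Zp}
\text{$A$ embeds in $\Z_p$, and $A/\pi^sA=\Z_p/p^s\Z_p$ for all $s\ge1$.}
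\end{equation}
In both cases, $U(\pi)$ is cyclic, of order dividing $p-1$. Since $p\in\pi B$,
split primes of different norms are prime to each other.

\begin{lem}\label{primes}
Let
\begin{itemize}
\item $q$ be a nonzero element of~$A$,
\item $a\in A$ be prime to~$q$, and
\item $N$ be a positive integer.
\end{itemize}
Then $a+qA$ contains:
\begin{enumerate}
\item split primes of arbitrarily large norm, and
\item products $\pi\pi'$ of split primes whose norms $p\ne p'$ are both
arbitrarily large, and such that $\gcd(p-1,N)$ and $\gcd(p'-1,N)$ divide~$M$.
\end{enumerate}
\end{lem}

\begin{proof}
For each rational prime $\ell\mid N$, let $\ell^*$ be the least power of $\ell$
that does not divide~$M$. Choose a positive integer $m\in qA$ that is a
multiple of $[\ints:B]$ and of every~$\ell^*$. By Lemma~\ref{finite}, there is
some $\alpha\in B\cap(a+qA)$ that is a unit modulo~$mB$. Since
$m^2\ints\subseteq mB$, Theorem~\ref{dirichlet} (with modulus~$m^2$) shows that
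every unit class of $B/mB$ contains split primes of arbitrarily large norm.
This proves~(1).

For~(2), note that $\ell^*>8k$. Hence $(\Z/\ell^*\Z)^\times$ has an element of
order at least $\ell^*/4>2k$, so it contains more than two $k$th powers. By the
Chinese Remainder Theorem, there is an integer~$\gamma$, with
$\gcd(\gamma,m)=1$, such that
\[ \gamma^k\not\equiv1 \quad\text{and}\quad \gamma^k\not\equiv\Nm(\alpha)
\pmod{\ell^*\Z}, \qquad\text{for every $\ell\mid N$.} \]
Choose split primes $\pi\equiv\gamma$ and $\pi'\equiv\gamma^{-1}\alpha$
modulo~$mB$, with large and distinct norms $p$ and~$p'$. Then
$\pi\pi'\in a+qA$. Modulo~$m\Z$, we have $p\equiv\gamma^k$ and
$p'\equiv\gamma^{-k}\Nm(\alpha)$. So no $\ell^*$ divides $p-1$ or $p'-1$, which
is the required condition.
\end{proof}

The condition in~(2) will be used as follows. If $\gcd(p_i-1,N)$ divides $M$
for each~$i$, then so does $\gcd(P,N)$, where $P=\lcm_i(p_i-1)$. Moreover, for
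any positive integer~$P$,
\begin{equation}\label{exponent}
\gcd(P,N)\mid M \ \Longrightarrow\
\text{some positive multiple $t$ of $P$ has $t\equiv M \pmod{N\Z}$.}
\end{equation}

\section{A criterion for bounded generation}\label{criterion}

\begin{prop}\label{pigeon}
Let $n\ge2$, and suppose $C$ is a positive integer such that, in $\SL(n,A)$,
\begin{equation}\label{power}
\sigma(a,bx^M)\sim_C\sigma(a,b)\quad\text{whenever $(a,bx)$ is unimodular.}
\end{equation}
Put $D=C+7$ if $n=2$, and $D=C+7+4n^2$ if $n\ge3$. Then:
\begin{enumerate}
\item for any $g_0,\dots,g_M\in\SL(n,A)$, there exist $i\ne j$ with
$g_i\sim_Dg_j$;
\item $\|g\|<M(D+1)$ for all $g\in\Elem(n,A)$;
\item if\/ $\Elem(n,A)$ is normal in $\SL(n,A)$, then its index is at most~$M$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma~\ref{reduce}, it suffices to show that $g_i\sim_{C+7}g_j$ for some
$i\ne j$ when all of the matrices are in $\SL(2,A)$. Let $(a_i,b_i)$ be the
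first row of~$g_i$.

After one move on each row, we may assume that $b_0,\dots,b_M$ are nonzero and
pairwise prime to each other. Indeed, if $a_i=0$, then $b_i$ is already a unit;
the other $b_i$ can be replaced by split primes of distinct norms, by
Lemma~\ref{primes}(1). The same lemma and the Chinese Remainder Theorem give a
split prime~$a$ with $a\equiv a_i\pmod{b_i}$ for every~$i$. A second move
changes the $i$th row to $(a,b_i)$.

Since $U(a)$ is cyclic, its subgroup of $M$th powers has index at most~$M$. So
there exist $i\ne j$, and $x$ prime to~$a$, with $b_j\equiv b_ix^M\pmod a$. A
third move changes the $j$th row to $(a,b_ix^M)$. For the original matrices, we
therefore have
\[ g_j\sim_4\sigma(a,b_ix^M)\sim_C\sigma(a,b_i)\sim_3g_i. \]

(2) If $\|g\|\ge M(D+1)$, then a shortest word for $g$ has initial segments
$g_0,\dots,g_M$ with $\|g_i\|=i(D+1)$. This contradicts~(1), because
$g_i\sim_Dg_j$ implies that $\|g_i\|$ and $\|g_j\|$ differ by at most~$D$.

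(3) If $\Elem(n,A)$ is normal and $g_i\sim_Dg_j$, then $g_i$ and $g_j$ lie in
the same coset. Now apply~(1).
\end{proof}

It remains to prove \eqref{power}, with $C$ an absolute constant, and to check
normality.

\section{Bounded generation in $\SL(n,A)$ for $n\ge3$}\label{SL3}

\subsection{Mennicke's identity}

\begin{lem}\label{conj3}
If $n\ge3$ and $T\in\SL(2,A)$, then $\|TeT^{-1}\|\le8\|e\|$ for all
$e\in\Elem(n,A)$. Consequently, $\Elem(n,A)$ is normal in $\SL(n,A)$.
\end{lem}

\begin{proof}
We may assume $e=E_{ij}(y)$. If $i,j\ge3$, then $e$ commutes with~$T$. If
exactly one of $i,j$ is at least~$3$, then $TeT^{-1}$ is a product of two
elementary matrices. If $\{i,j\}=\{1,2\}$, then $e=[E_{i3}(y),E_{3j}(1)]$, and
the previous case applies to each of the four factors. Normality now follows
from Lemma~\ref{reduce}.
\end{proof}

\begin{notation}
For $T,T'\in\SL(2,A)$, we write $T\approx T'$ to mean that $T\sim_CT'$ in
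$\SL(3,A)$, where $C$ is an absolute constant. The constant may change from one
occurrence to the next, but does not depend on $A$, $k$, or the matrices. The
proofs below use a fixed finite number of such relations.
\end{notation}

Matrices whose first rows differ by a move are related by~$\approx$. Also,
Lemma~\ref{conj3} lets us carry elementary factors past an element of
$\SL(2,A)$, so
\[ T_1\approx T_1' \text{ and } T_2\approx T_2'
\quad\Longrightarrow\quad T_1T_2\approx T_1'T_2'. \]

\begin{lem}[Mennicke]\label{mennicke}
Whenever the rows are unimodular,
\[ \sigma(a,bb')\approx\sigma(a,b)\,\sigma(a,b') \qquad\text{and}\qquad
\sigma(aa',b)\approx\sigma(a,b)\,\sigma(a',b). \]
\end{lem}

\begin{proof}
Let $c,d$ be the entries of the second row of $\sigma(a,bb')$, so
$ad-bb'c=1$. Then
\[ T=\mat{a}{b}{b'c}{d}\qquad\text{and}\qquad T'=\mat{a}{b'}{bc}{d} \]
are in $\SL(2,A)$. Direct multiplication gives
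\begin{align*}
E_{13}(b')\,\sigma(a,bb')\,E_{32}(-b)
&=\begin{bmatrix}a&0&b'\\c&d&0\\0&-b&1\end{bmatrix}\\
&=E_{21}(cd)\,E_{31}(-bc)
\begin{bmatrix}1&0&0\\0&d&-b'c\\0&-b&a\end{bmatrix}
\begin{bmatrix}a&0&b'\\0&1&0\\bc&0&d\end{bmatrix}.
\end{align*}
The last two factors are conjugates of $T$ and~$T'$ by signed permutation
matrices of determinant~$1$. These form a finite subset of $\Elem(3,\Z)$, so
$\sigma(a,bb')=e_1Te_2T'e_3$ with each $\|e_i\|$ bounded. By Lemma~\ref{conj3},
we obtain $\sigma(a,bb')\approx TT'$, which is the first assertion. The second
follows from it, because $(a,b)J=(-b,a)$ implies
$\sigma(a,b)\approx\sigma(-b,a)$.
\end{proof}

\subsection{Removing an $M$th power}

\begin{prop}\label{power3}
If $(a,bx)$ is unimodular, then $\sigma(a,bx^M)\approx\sigma(a,b)$.
\end{prop}

\begin{proof}
By Lemma~\ref{mennicke}, it suffices to show that $\sigma(a,x^M)\approx I$. We
may assume $ax\ne0$, since otherwise the row has a unit entry.

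Put $N=\#U(a)$. Lemma~\ref{primes}(2) provides $c=\pi\pi'$ with
$ac\equiv-1\pmod x$, such that the exponent $P$ of $U(c)$ satisfies
$\gcd(P,N)\mid M$. By \eqref{exponent}, there is a positive integer~$t$ with
\[ x^t\equiv x^M\pmod a\qquad\text{and}\qquad x^t\equiv1\pmod c. \]
Put $d=(1+ac)/x$, so $T=\mat{x}{a}{c}{d}\in\SL(2,A)$. By the Cayley--Hamilton
theorem, $T^t=\alpha I+\beta T$ for some $\alpha,\beta\in A$. Let
$F=\alpha+\beta x$ be the $(1,1)$ entry of~$T^t$. We have:
\begin{itemize}
\item $F\equiv x^M\pmod a$ and $F\equiv1\pmod c$, because $T$ is triangular
modulo~$a$ and modulo~$c$;
\item $F^2\equiv1\pmod\beta$, because $T^t$ is scalar modulo~$\beta$;
\item $\beta^2ac\equiv-1\pmod F$, because
$1=\det T^t=F(\alpha+\beta d)-\beta^2ac$.
\end{itemize}
These congruences and Lemma~\ref{mennicke} give
\begin{align*}
I\approx\sigma(-1,F)\approx\sigma(\beta^2ac,F)
&\approx\sigma(\beta,F)^2\,\sigma(a,F)\,\sigma(c,F)\\
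&\approx\sigma(\beta,F^2)\,\sigma(a,F)\,\sigma(c,F)\\
&\approx\sigma(\beta,1)\,\sigma(a,x^M)\,\sigma(c,1)
\approx\sigma(a,x^M).\qedhere
\end{align*}
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main} for $n\ge3$]
Proposition~\ref{power3} gives \eqref{power} with an absolute constant~$C$, and
Lemma~\ref{conj3} gives normality. Apply Proposition~\ref{pigeon}.
\end{proof}

\section{Bounded generation in $\SL(2,A)$}\label{SL2}

\begin{assump}
In this section, $A$ has infinitely many units. Since $K$ contains only
finitely many roots of unity, some unit has infinite order.
\end{assump}

\subsection{Products of finitely many split primes}

We will replace the first entry of a row by an element of a finitely generated
monoid~$\Lambda$. The first lemma shows that $\Lambda$ can be chosen to meet all
of the relevant congruence classes. The second shows that a single exponent
works for every modulus in~$\Lambda$.

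\begin{lem}\label{monoid}
Let $q\in A$ be nonzero, and let $N$ be a positive integer. There are split
primes $\pi_1,\dots,\pi_h$, all prime to~$q$, with distinct norms
$p_1,\dots,p_h$, such that:
\begin{enumerate}
\item $p_i\nmid N$ and $\gcd(p_i-1,N)\mid M$, for each~$i$, and
\item the multiplicative monoid $\Lambda$ generated by $\pi_1,\dots,\pi_h$ maps
onto $U(q^t)$ for every $t\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a positive integer $m\in qA$. By Lemma~\ref{primes}(2), we can represent
each element of the finite group $U(m^3)$ by a product of two split primes, in
such a way that all of the norms are distinct and satisfy~(1). Let
$\pi_1,\dots,\pi_h$ be the primes that are used.

By Lemma~\ref{finite}(2), it suffices to show that $\Lambda$ maps onto $U(m^t)$
for all $t\ge3$. Suppose this holds for some such~$t$. Given $z\in A$, choose
$\lambda\in\Lambda$ with $\lambda\equiv1+m^{t-1}z\pmod{m^t}$. Since
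$2(t-1)\ge t+1$, the binomial theorem gives
\[ \lambda^m\equiv1+m^tz\pmod{m^{t+1}}. \]
Thus the image of $\Lambda$ in the finite group $U(m^{t+1})$ is a subgroup that
maps onto $U(m^t)$ and contains the kernel of this map. So it is the whole
group.
\end{proof}

\begin{lem}\label{unit}
Let
\begin{itemize}
\item $N$, $\pi_i$, $p_i$, and $\Lambda$ be as in Lemma~\ref{monoid}, and
\item $u$ be a unit of infinite order in~$A$.
\end{itemize}
There is a positive integer~$P$, with $\gcd(P,N)\mid M$, that has the following
property. If $x\in A$ is prime to every~$\pi_i$, and $\lambda\in\Lambda$, then
$x^P$ is congruent to a power of~$u$ modulo~$\lambda$.
\end{lem}

\begin{proof}
Any $\pi_i$ that is a unit of~$A$ can be ignored, so assume that \eqref{Zp}
holds for each~$i$. Put $P_0=\lcm_i(p_i-1)$ and $w=u^{P_0}$. Then $w$ is a
nontrivial element of the multiplicative group $1+p_i\Z_{p_i}$. As $p_i$ is
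odd, this group is isomorphic to~$\Z_{p_i}$. So the closure of $\gen{w}$ has
finite index $p_i^{n_i}$ in it. Put
\[ P=P_0\prod_ip_i^{n_i}. \]
Since no $p_i$ divides~$N$, we have $\gcd(P,N)=\gcd(P_0,N)$, which divides~$M$.

Let $\lambda=\prod_i\pi_i^{s_i}$. For each~$i$, we have
$x^{P_0}\in1+p_i\Z_{p_i}$, so $x^P$ lies in the closure of~$\gen{w}$. Hence
$x^P\equiv w^{j_i}\pmod{\pi_i^{s_i}}$ for some integer~$j_i$. The order of $w$
modulo $\pi_i^{s_i}$ is a power of~$p_i$, and the $p_i$ are distinct. By the
Chinese Remainder Theorem, all of the $j_i$ can be taken to be equal.
\end{proof}

\subsection{Removing an $M$th power}

We need a well-known identity (see \cite{Va}): if $v=1+yz$ is a unit, then
\begin{equation}\label{diagonal}
\diag(v,v^{-1})=E_{12}(y)\,E_{21}(z)\,E_{12}(-v^{-1}y)\,E_{21}(-vz).
\end{equation}

\begin{prop}\label{power2}
If $(a,bx)$ is unimodular, then $(a,bx^M)$ can be changed to $(a,b)$ by at most
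eight moves, all with parameters in~$bA$.
\end{prop}

\begin{proof}
If $bx=0$, then $a$ is a unit, and one move suffices. If $a=0$, then $b$
and~$x$ are units, and we can apply \eqref{diagonal} with $v=x^M$. So assume
$abx\ne0$. Make the following choices, in order.
\begin{itemize}
\item Let $u$ be a unit of infinite order. After passing to a power, we have
$u\equiv1\pmod{b^2}$.
\item Let $\Lambda$ and $P$ be given by Lemmas \ref{monoid} and~\ref{unit},
with $q=b^2x$ and $N=\#U(a)$.
\item By \eqref{exponent}, choose a positive multiple $t$ of~$P$ with
$x^t\equiv x^M\pmod a$.
\item By Lemma~\ref{monoid}(2), choose $\lambda\in\Lambda$ with
$\lambda\equiv a\pmod{b^2x^t}$.
\item By Lemma~\ref{unit}, choose a power $v$ of~$u$ with
$v\equiv x^t\pmod\lambda$.
\end{itemize}
Now proceed as follows:
\[ (a,bx^M)\longrightarrow(a,bx^t)\longrightarrow(\lambda,bx^t)
\longrightarrow(\lambda,bv)\Longrightarrow(\lambda v,b)\longrightarrow(a,b). \]
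The four single arrows are moves, with parameters
\[ b\,\frac{x^t-x^M}{a},\qquad\frac{\lambda-a}{bx^t},\qquad
b\,\frac{v-x^t}{\lambda},\qquad\frac{a-\lambda v}{b}. \]
Each of these is in~$bA$; for the last one, note that
$\lambda v\equiv a\pmod{b^2}$. The double arrow is multiplication by
$\diag(v,v^{-1})$. Since $v\equiv1\pmod{b^2}$, identity \eqref{diagonal}
expresses it as four moves with parameters in~$bA$.
\end{proof}

\subsection{Conjugates of elementary matrices}

Only the case $q=1$ of the next result is needed for Theorem~\ref{main}.

\begin{cor}\label{conj2}
For any nonzero $q\in A$, every $\SL(2,A)$-conjugate of an element of\/
$\LU(2,q^{M+1})$ lies in $\gen{\LU(2,q)}_{22}$. In particular, $\Elem(2,A)$ is
normal in $\SL(2,A)$.
\end{cor}

\begin{proof}
Since $E_{12}(y)$ is conjugate to $E_{21}(-y)$, it suffices to consider
\[ g(y)=T^{-1}E_{21}(y)\,T, \]
where $T\in\SL(2,A)$ and $y\in q^{M+1}A$. If $(a,b)$ is the first row of~$T$,
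then the first row of $g(y)$ is $(1-yab,\,-yb^2)$.

Suppose first that $y\in q^{M+1}b^{M-2}A$, and write $y=-zq^Mb^{M-2}$ with
$z\in qA$. The first row of $g(y)$ is then
\[ \bigl(1+zaq^Mb^{M-1},\ z(qb)^M\bigr). \]
By Proposition~\ref{power2}, eight moves remove the factor $(qb)^M$. Two more
lead to $(1,z)$ and then to $(1,0)$. All ten parameters lie in~$qA$. The
resulting matrix has first row $(1,0)$ and is congruent to $I$ modulo~$q$, so
it belongs to $\LU(2,q)$. Hence $g(y)\in\gen{\LU(2,q)}_{11}$.

The first row of $TJ$ is $(-b,a)$, and conjugation by $J$ preserves
$\LU(2,q)$. So the same conclusion holds for $y\in q^{M+1}a^{M-2}A$. Finally,
$a^{M-2}A+b^{M-2}A=A$ and $g(y+y')=g(y)\,g(y')$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main} for $n=2$]
Proposition~\ref{power2} gives \eqref{power} with $C=9$, and
Corollary~\ref{conj2} gives normality. Apply Proposition~\ref{pigeon}, with
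$D=16$.
\end{proof}

\section{Bounded generation of normal subgroups}\label{normalsect}

We now deduce Theorem~\ref{normal}. Let $A$ and $n$ be as in
Theorem~\ref{main}, and fix $r_0$ such that $\|g\|\le r_0$ for all
$g\in\Elem(n,A)$.

\subsection{Elementary matrices of a given level}

\begin{prop}\label{level}
Suppose
\begin{itemize}
\item $\Y$ is a subset of\/ $\SL(n,A)$, and
\item $\LU(n,q)\subseteq\gen{\Y}_r$, for some nonzero $q\in A$ and some~$r$.
\end{itemize}
Then $\Y$ boundedly generates a subgroup of finite index in $\SL(n,A)$.
\end{prop}

\begin{proof}
\emph{Step 1. There exist $q'\ne0$ and $r'$, such that every
$\Elem(n,A)$-conjugate of an element of\/ $\LU(n,q')$ lies in
$\gen{\LU(n,q)}_{r'}$.} For $n=2$, this is Corollary~\ref{conj2}. Suppose
$n\ge3$. Conjugating $E_{ij}(y)$ by an elementary matrix that is not of the
form $E_{ji}(s)$ gives an element of $\gen{\LU(n,y)}_2$. To conjugate
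$E_{ij}(q^2y)$ by $E_{ji}(s)$, first write it as $[E_{il}(q),E_{lj}(qy)]$, with
$l\ne i,j$. We see that conjugation by any elementary matrix sends
$\LU(n,q^2)$ into $\gen{\LU(n,q)}_8$. As this holds for every~$q$, we can
iterate, and take $q'=q^{2^{r_0}}$ and $r'=8^{r_0}$.

\emph{Step 2. Completion of the proof.} Let $R$ be a finite set of
representatives for $A/q'A$. Each element of $\Elem(n,A)$ is a product of $r_0$
matrices of the form $E_{ij}(y)E_{ij}(z)$, with $y\in q'A$ and $z\in R$.
Collect the factors $E_{ij}(z)$ on the right. Their product lies in a fixed
finite set, and what remains is a product of $r_0$ conjugates of elements of
$\LU(n,q')$. Since $\Elem(n,A)$ has finite index, Step~1 shows that
\[ \SL(n,A)=\gen{\Y}_s\,\Phi, \]
where $s=rr'r_0$ and $\Phi$ is finite. Thus $\gen{\Y}$ has finite index, and
equals $\gen{\Y}_s\,(\Phi\cap\gen{\Y})$. The finitely many elements of
$\Phi\cap\gen{\Y}$ are words of bounded length in~$\Y$.
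\end{proof}

\subsection{Proof of Theorem~\ref{normal}}

Choose a positive integer~$m$ such that $\Gamma$ contains the $m$th power of
every element of $\SL(n,A)$. Then $\LU(n,m)\subseteq\Gamma$, so part~(1)
follows from Proposition~\ref{level}.

For part~(2), it suffices to show that $\LU(n,q)\subseteq\gen{\X}_r$ for some
$q\ne0$ and some~$r$. Fix a nonscalar $T\in\X$. Note that if $g\in\gen{\X}_s$
and $\tau\in\Gamma$, then $[g,\tau]\in\gen{\X}_{2s}$.

\medskip\noindent\emph{Case 1. Assume $n=2$.}
Write $T=\mat{a}{b}{c}{d}$. As $T$ has at most two invariant lines, we may
assume $c\ne0$, after conjugating by a power of $E_{21}(m)$. Choose a unit $u$
of infinite order, such that $u\equiv1\pmod{mc}$ and
$H=\diag(u,u^{-1})\in\Gamma$. Put $y=(u^2-1)a/c\in mA$. The matrices
\[ T_1=HTH^{-1}\qquad\text{and}\qquad T_2=E_{12}(y)\,T\,E_{12}(-y) \]
belong to~$\X$. Their first columns have entries $(a,u^{-2}c)$ and $(u^2a,c)$,
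respectively. Hence $g=T_1^{-1}T_2$ is upper triangular, with diagonal entries
$u^2$ and~$u^{-2}$. For all $z\in mA$, we obtain
\[ E_{12}\bigl((u^4-1)z\bigr)=[g,E_{12}(z)]\in\gen{\X}_4. \]
The matrices $E_{21}$ are handled by interchanging the two coordinates.

\medskip\noindent\emph{Case 2. Assume $n\ge3$.}
By a \emph{flag}, we mean a pair $(v,w)$ consisting of a nonzero column~$v$ and
a nonzero row~$w$ over~$K$, with $wv=0$. For each flag, $\Gamma$ contains
$I+yvw$ for all $y$ in some nonzero ideal of~$A$. Call the flag \emph{good} if
$I+yvw\in\gen{\X}$ for some $y\in K^\times$.

There is a good flag. To see this, choose $\tau\in\LU(n,m)$ that does not
commute with~$T$, and put $g=[T,\tau]\in\gen{\X}$. Then $g-I$ is nonzero and
has rank at most~$2$, so $g$ fixes some nonzero column~$v$. For every flag
$(v,w)$, we have
\[ [g,\,I+yvw]=I+yv(wg^{-1}-w). \]
If $wg^{-1}\ne w$ for some such~$w$, this gives a good flag. Otherwise, the
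image of $g-I$ is $Kv$, so $g$ itself has the form $I+vw'$ with $w'v=0$.

Now suppose $(v,w)$ is good, with $I+y_0vw\in\gen{\X}$ and $y_0\ne0$. Let
$(v,w')$ be a flag in which $w'$ is not proportional to~$w$. Choose a
column~$v'$ with $w'v'=0$ and $wv'=1$. Then
\[ [\,I+y_0vw,\ I+yv'w'\,]=I+y_0yvw'. \]
So $(v,w')$ is good. More precisely, a single set $\gen{\X}_r$ contains
$I+yvw'$ for all $y$ in a nonzero ideal of~$A$. By the transposed calculation,
the same is true if we change $v$ and keep~$w$ fixed.

Since $n\ge3$, any two columns are annihilated by a common nonzero row. Hence
every flag can be reached, up to scalars, from a good one by a nonempty
sequence of such changes. Applying this to the flags of the elementary
matrices~$E_{ij}$ completes the proof. \qed

\end{document}
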